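\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Pfaffians as a tropical basis]{The $6\times 6$ Pfaffians of an $n\times n$ matrix\\ are a tropical basis exactly when $n\leq 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $6\times 6$ Pfaffians of an $8\times 8$ skew-symmetric matrix of variables form a tropical basis, and that those of a $9\times 9$ matrix do not. More generally, for even $r$ with $4\leq r\leq n$, the $r\times r$ Pfaffians of an $n\times n$ matrix form a tropical basis if and only if $r=4$, or $r=n$, or $r=6$ and $n\leq 8$. In all other cases their prevariety has larger dimension than the tropical variety. This completes a comparison begun by Crespo Ruiz and Santos.
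\end{abstract}

\maketitle

\section{Introduction}

A skew-symmetric matrix has rank less than an even number $r$ exactly when its principal $r\times r$ Pfaffians vanish. The terms of a Pfaffian are indexed by perfect matchings, so over the tropical semiring $(\R,\min,+)$ a Pfaffian computes the weight of a lightest perfect matching. This leads to two notions of rank for a weighting $W\in\R^{\binom n2}$ of the edges of the complete graph.

The \emph{skew tropical rank} of $W$ is the largest size of a set of vertices with a unique lightest perfect matching. The \emph{skew Kapranov rank} is the smallest rank of a skew-symmetric matrix of power series whose entries have the orders prescribed by $W$. They are modeled on the ranks of Develin, Santos, and Sturmfels \cite{DSS}, and they satisfy
\[
\text{skew tropical rank}(W)\leq\text{skew Kapranov rank}(W).
\]

In rank two the notions agree. By the theorem of Speyer and Sturmfels \cite{SS}, both describe the space of phylogenetic trees, which is the tropical Grassmannian of lines. The Pfaffian varieties of higher rank are the secant varieties of this Grassmannian, and Pachter and Sturmfels \cite{PS} proposed their tropical study. The first thing one would like to know is whether the Pfaffians still cut out the tropical variety.

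\begin{question}\label{q:main}
For which $n$ and $r$ are the $r\times r$ Pfaffians of an $n\times n$ skew-symmetric matrix a tropical basis? That is, when does skew tropical rank less than $r$ imply skew Kapranov rank less than $r$?
\end{question}

For ordinary minors the answer is known. Chan, Jensen, and Rubei \cite{CJR} treated the $4\times4$ minors of a $5\times n$ matrix, and Shitov finished the classification.

\begin{theorem}\cite[Theorem~1.11]{Shitov}\label{thm:shitov}
The $r\times r$ minors of a $d\times n$ matrix are a tropical basis if and only if $r\leq3$, or $r=\min(d,n)$, or $r=4$ and $\min(d,n)\leq6$.
\end{theorem}

For Pfaffians the answer is positive when $r=4$ by \cite{SS}, and when $r=n$ because the ideal is principal. Crespo Ruiz and Santos \cite{CS} proved that the prevariety and the variety agree inside one Gr\"obner cone, but not in general. Their counterexamples come from rectangular matrices whose tropical and Kapranov ranks differ, and so they require $r\geq8$ and $n\geq12$. They also studied the first open case, $(n,r)=(7,6)$, by computer \cite[Example~3.1]{CS}. As far as we know, the case $r=6$ has not been decided for any $n\geq8$, nor the case $n=r+1$ for any $r\geq8$.

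We answer Question~\ref{q:main} for all $n$ and $r$. Section~\ref{sec:def} fixes notation. In Section~\ref{sec:9} we construct cones of excess dimension in the prevariety, beginning with $9\times9$ matrices. In Section~\ref{sec:8} we treat $8\times8$ matrices and obtain the main theorem. No computer calculation is used.

\begin{theorem}\label{thm:main}
Let $r$ be even and $4\leq r\leq n$. The following are equivalent.
\begin{enumerate}
\item The $r\times r$ Pfaffians of an $n\times n$ skew-symmetric matrix are a tropical basis.
\item Their tropical prevariety and tropical variety have equal dimension.
\item $r=4$, or $r=n$, or $r=6$ and $n\leq8$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Skew tropical rank and skew Kapranov rank agree on all of $\R^{\binom n2}$ if and only if $n\leq8$.
\end{corollary}

The idea we take from \cite{CJR} is to lift tropical hyperplanes generically, and to use the \emph{types} of a point to control when the point fails to lift with them. There, a failure has a \emph{witness}, a point with the same two-element type for two hyperplanes, and the witnesses turn out to be incompatible. In our Lemma~\ref{lem:types} one configuration of witnesses survives, and it is rigid enough to be lifted by hand. We also use ``development by a column'' from \cite{CJR} and, as in \cite{Shitov}, sort matrices by the pattern of their smallest entries.

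Zwick studied symmetric matrices in \cite{Z1} and excess dimension for minors in \cite{Z2}. Our way of increasing $n$ in Section~\ref{sec:9} is the skew analogue of his. Initial ideals of Pfaffian ideals at tree metrics are studied by Long \cite{Long}.

We leave open whether the skew Kapranov rank is bounded on weightings of skew tropical rank four.

\section{Definitions and notation}\label{sec:def}

Our reference for tropical geometry is \cite{MS}. Let $K$ be the field of Hahn series in $t$ with complex coefficients and real exponents. Write $\val$ for its valuation, $\OO$ for its valuation ring, $\mm$ for the maximal ideal, and $\equiv$ for congruence modulo $\mm$. The determinant of two vectors $p,q$ in a plane is written $[p,q]$.

Let $(x_{ij})$ be a skew-symmetric $n\times n$ matrix of variables. For an even subset $U\subseteq[n]$, let $\Pf(U)$ be the Pfaffian of the corresponding principal submatrix. A vector $W=(w_{ij})\in\R^{\binom n2}$ gives $x_{ij}$ the weight $w_{ij}=w_{ji}$. The \emph{initial form} of a polynomial over $\C$ is the sum of its lightest terms. A \emph{lift} of $W$ is a skew-symmetric matrix over $K$ with $\val x_{ij}=w_{ij}$ for all $i\neq j$.

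\begin{definition}
The \emph{prevariety} $P_{n,r}$ is the set of $W$ for which every $r$-subset of $[n]$ has at least two lightest perfect matchings. The \emph{tropical variety} $T_{n,r}\subseteq P_{n,r}$ is the set of $W$ with a lift of rank less than $r$. The Pfaffians are a \emph{tropical basis} if $T_{n,r}=P_{n,r}$.
\end{definition}

Both sets are invariant under the \emph{scalings} $w_{ij}\mapsto w_{ij}+c_i+c_j$. By the Fundamental Theorem and the Structure Theorem \cite[Chapter~3]{MS}, the valuations of the points of an irreducible $d$-dimensional subvariety of a torus form a balanced polyhedral complex of pure dimension $d$. For $T_{n,r}$ the dimension is
\[
d(n,r)=\binom n2-\binom{n-r+2}2,\qquad\text{so that}\qquad d(n,6)=4n-10.
\]
Balancing implies that if such a complex lies in a $d$-dimensional affine space near one of its points, then it fills a neighborhood of that point in the affine space.

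We use Hensel's lemma in the following form. Suppose that the reductions of some polynomials over $\OO$ have a common zero at which their differentials are linearly independent. Then this zero is the reduction of a common zero over $\OO$.

\begin{definition}[{\cite[Definition~4.1]{CJR}}]
The \emph{type} of a linear form $\sum c_ex_e$ over $K$ at a real point $m$ is the set of indices $e$ minimizing $\val c_e+m_e$. The point lies on the tropical hyperplane of the form if the type has at least two elements.
\end{definition}

\begin{example}
Let $W$ be zero on the triangles $123$ and $456$ and positive on the nine edges between them. A lightest perfect matching uses exactly one of these nine edges. Hence $W\in P_{6,6}$ if and only if the least of the nine weights occurs twice. Near such a point the tropical Pfaffian behaves like a tropical hyperplane.
\end{example}

\section{The $9\times 9$ case and beyond}\label{sec:9}

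We first show how to enlarge a point of the prevariety.

\begin{lemma}\label{lem:column}
Let $W\in P_{n,r}$, let $J\subseteq[n]$ with $|J|\geq2$, and let $\lambda\in\R^J$. Add a vertex $0$ with $w_{0j}=\min_{i\in J\setminus\{j\}}(\lambda_i+w_{ij})$. The result lies in $P_{n+1,r}$.
\end{lemma}

\begin{proof}
Take a lightest matching of an $r$-set $U\ni0$. Suppose it contains $0j$, with $w_{0j}=\lambda_i+w_{ij}$. If $i\in U$, the matching contains an edge $il$, and replacing $0j,il$ by $0l,ij$ does not increase its weight. If $i\notin U$, renaming $0$ as $i$ subtracts $\lambda_i$ from the weight. The new $r$-set has a different matching that is no heavier, and renaming $i$ as $0$ in that matching adds at most $\lambda_i$.
\end{proof}

\begin{proposition}\label{prop:excess}
If $r=6$ and $n\geq9$, or if $r\geq8$ and $n>r$, then $\dim P_{n,r}>d(n,r)$.
\end{proposition}

\begin{proof}
For a graph $G$, let $W_G$ be $0$ on edges and $1$ on non-edges. For each $r$ we find excess dimension near some $W_G$ with $n$ minimal, and then increase $n$.

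\emph{The case $(n,r)=(9,6)$.} Take the cells of a $3\times3$ grid as vertices, and join two cells in $G$ if they share neither a row nor a column. (This grid occurs in the generalized quadrangle of order two, which plays the role of the Fano plane in \cite{DSS}.) We claim that any six cells have at least two perfect matchings in $G$.

If not, deleting at most one edge destroys all their perfect matchings. By Tutte's theorem, the complement of $G$ on these cells then contains one of $K_4$, $K_{3,3}$, $K_{1,1,3}$, $K_{1,5}$ with at most one edge missing. In the complement of $G$, no edge lies in two triangles and no two vertices have three common neighbors. This excludes the first three graphs. So the six cells consist of a cell $a$, the four others in its row and column, and a cell $b$. But $ab\in G$, and the four cells span a $4$-cycle of $G$. This proves the claim.

Thus $P_{9,6}$ contains every $W$ that is zero on $G$ and positive on the other $18$ pairs. Every vertex lies in a triangle of $G$, so no nonzero scaling vanishes on $G$. Hence $P_{9,6}$ has dimension at least $18+9=27$ near $W_G$, whereas $d(9,6)=26$.

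\emph{The case $r\geq8$, $n=r+1$.} Let $G$ consist of two $4$-cycles $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$, a vertex $c$ joined to $a_1,a_2,b_1,b_2$, and $(r-8)/2$ further disjoint edges. Any eight of the first nine vertices have a perfect matching in $G$. By parity, every such matching contains a perfect matching of one of the two cycles.

Now every $W_G$-lightest matching of an $r$-set matches eight of these nine vertices among themselves in $G$. This is clear if the omitted vertex is one of the nine. Otherwise the lightest weight is $1$, and the single non-edge joins the partner of the omitted vertex to one of the nine. For $W$ near $W_G$, a $W$-lightest matching is also $W_G$-lightest. So $W\in P_{r+1,r}$ as soon as, in each of the two cycles, the two perfect matchings have equal weight. This locus has codimension $2$, whereas $T_{r+1,r}$ has codimension $3$.

\emph{Larger $n$.} In both graphs some set $J$ of $r-2$ vertices induces the disjoint union of a four-vertex path and some edges. In the grid take the cells $(1,2),(2,3),(1,1),(2,2)$. In the second graph take $c,a_2,a_3,a_4,b_3,b_4$ and the further edges. Choose $\lambda_i$ near $1/2$ at the two inner vertices of the path and near $0$ elsewhere. For $W$ near $W_G$ and $j\in J$, the minimum in Lemma~\ref{lem:column} is attained at the partner of $j$ in the perfect matching of $J$. Thus the new weights determine $\lambda$. Each application of the lemma, with the same $J$, therefore adds $r-2=d(n+1,r)-d(n,r)$ dimensions.
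\end{proof}

\section{The $8\times 8$ case}\label{sec:8}

From now on the Pfaffians have size six, and we say that $W$ \emph{lifts} if $W\in T_{n,6}$. Equivalently, there are vectors $\tilde v_i\in K^4$ with $\val\omega(\tilde v_i,\tilde v_j)=w_{ij}$, where $\omega$ is the standard symplectic form. We will scale $W$ to be nonnegative and as small as possible. Its zero pattern then takes one of four shapes, which we lift separately.

Call $W\in P_{n,6}$ \emph{reduced} if $W\geq0$ and the graph $G=\{ij:w_{ij}=0\}$ has no isolated vertex. Let $H$ be the complement of $G$. The word \emph{neighbor} refers to $H$ unless we say $G$-neighbor, and subgraphs need not be induced. Two vertices are \emph{twins} if they have the same $G$-neighbors. Note that no six vertices have exactly one perfect matching in $G$.

\begin{lemma}\label{lem:rules}
Let $W$ be reduced.
\begin{enumerate}
\item[(a)] If $ab\in H$, and $a,b$ have common neighbors $c,d$ with $cd\in G$, then $a$ and $b$ are twins.
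\item[(b)] If $ij$ is the only edge of $G$ between disjoint triples $I\ni i$ and $J\ni j$, then $I\setminus\{i\}$ or $J\setminus\{j\}$ is an edge of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose $ae\in G$ and $be\in H$, and choose $bf\in G$. Then $ae,bf,cd$ is the only perfect matching of these six vertices in $G$. If (b) failed, $I\cup J$ would have exactly one perfect matching in $G$.
\end{proof}

In the next four propositions $W$ is reduced.

\begin{proposition}\label{prop:split}
Let $n\leq8$ and $[n]=A\sqcup B$ with $|A|,|B|\geq3$. Suppose that $H$ contains all pairs between $A$ and $B$, and that its other edges are pairwise disjoint. Then $W$ lifts.
\end{proposition}

\begin{proposition}\label{prop:bip}
Suppose that $G$ is bipartite with sides $A,B$ of size four, and that no two vertices of $A$ have two common neighbors in $B$. Then $W$ lifts.
\end{proposition}

Call $H$ \emph{sparse} if it contains no $K_4$ and none of its edges lies in four triangles.

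\begin{proposition}\label{prop:noK33}
If $n=8$ and $H$ is sparse and contains no $K_{3,3}$, then $W$ lifts.
\end{proposition}

\begin{proposition}\label{prop:K33}
If $n=8$, $G$ is connected, and $H$ is sparse and contains $K_{3,3}$, then $W$ lifts.
\end{proposition}

We deduce the main theorem before proving these statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{prop:excess}. It remains to prove (1) for $r=6$ and $n=7,8$. By Lemma~\ref{lem:column} every point of $P_{7,6}$ extends to a point of $P_{8,6}$, so it suffices to lift $W\in P_{8,6}$.

Choose a scaling $c$ that makes $W$ nonnegative and minimizes $\sum c_i$. This linear program is feasible and bounded. Among its solutions choose one for which $G$ has the fewest edges. Let $I$ be a nonempty clique of $H$, and let $\Gamma(I)$ be the set of its $G$-neighbors. Lowering $c$ slightly on $I$ and raising it equally on $\Gamma(I)$ keeps $W$ nonnegative. Therefore
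\begin{equation}\label{eq:hall}
\begin{gathered}
|\Gamma(I)|\geq|I|,\text{ and in case of equality}\\
\text{every edge of $G$ meeting $\Gamma(I)$ also meets $I$.}
\end{gathered}
\end{equation}
In particular $W$ is reduced.

\emph{Case 1.} $G$ is disconnected. Each component contains an edge. By Lemma~\ref{lem:rules}(a), there are only two components and both are complete multipartite. By \eqref{eq:hall}, their parts have size at most two unless $G=K_2\sqcup K_{3,3}$, and that graph is covered by Proposition~\ref{prop:bip}. If both components have at least three vertices, Proposition~\ref{prop:split} applies. Otherwise $H$ is $K_{2,6}$ with disjoint edges added on the larger side, and Proposition~\ref{prop:noK33} applies.

\emph{Case 2.} $G$ is connected and equality holds in \eqref{eq:hall} for some $I$. Then $G$ is bipartite with sides $I$ and $\Gamma(I)$. By connectedness, any two vertices on one side have at least three $G$-neighbors between them. So Proposition~\ref{prop:bip} applies.

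\emph{Case 3.} $G$ is connected and \eqref{eq:hall} is always strict. Taking $|I|=4$ and $|I|=2$ shows that $H$ is sparse. So Proposition~\ref{prop:noK33} or~\ref{prop:K33} applies.
\end{proof}

The propositions rest on two lemmas, which are proved at the end of the section. The first is the analysis of types.

\begin{lemma}\label{lem:types}
Let $p_1,\dots,p_4\in K^2$ be pairwise independent, and likewise $q_1,\dots,q_4$. Suppose that $m\in\R^{4\times4}$ lies on the tropical hyperplanes of the sixteen forms
\[
\sum_{k,l}[p_i,p_k][q_j,q_l]\,x_{kl},\qquad 1\leq i,j\leq4.
\]
Then one can change the $q_l$, keeping all $\val[q_j,q_l]$, so that $\sum M_{kl}\,p_k\otimes q_l=0$ for some $M\in K^{4\times4}$ with $\val M=m$.
\end{lemma}

A \emph{realization} of a graph is a family of nonzero vectors $v_i\in\C^4$ such that, for $i\neq j$, we have $\omega(v_i,v_j)=0$ exactly when $ij$ is an edge. A set $F$ of edges is \emph{independent} if the functions $\omega(v_i,v_j)$, $ij\in F$, have independent differentials there. This is independence in the sense of Kalai's hyperconnectivity \cite{Kalai}. A dependence is a nonzero skew-symmetric matrix $(s_{ij})$ supported on $F$ with
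\begin{equation}\label{eq:stress}
\sum_js_{ij}v_j=0\quad\text{for all }i.
\end{equation}
If $F$ is independent, Hensel's lemma gives $\tilde v_i\in\OO^4$ reducing to $v_i$ for which the values $\omega(\tilde v_i,\tilde v_j)$, $ij\in F$, are any prescribed elements of $\mm$.

Let $K_4^-$ and $K_{3,3}^-$ denote $K_4$ and $K_{3,3}$ with one edge deleted. Call a graph \emph{thin} if it contains neither.

\begin{lemma}\label{lem:thin}
A thin graph on at most eight vertices has a realization by pairwise nonproportional vectors at which its edge set is independent.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $M$ be the block $(x_{ij})_{i\in A,j\in B}$. For triples $I\subseteq A$ and $J\subseteq B$ we have $\Pf(I\cup J)=g_{IJ}\pm\det M_{IJ}$, where $g_{IJ}$ is linear in $M$. Let $\mathcal F$ consist of the $g_{IJ}$ and the $4\times4$ Pfaffians inside $A$ and inside $B$. Let $Z$ be the zero set of $\mathcal F$ in the torus, and let $\Sigma$ be its tropical prevariety.

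At a point of $Z$ the two diagonal blocks have the form $([\alpha_i,\alpha_{i'}])$ and $([\beta_j,\beta_{j'}])$, with $\alpha_i,\beta_j\in K^2$. Let $N_A\subseteq K^A$ and $N_B\subseteq K^B$ be the spaces of linear relations among the $\alpha_i$ and among the $\beta_j$. Up to sign, $g_{IJ}$ pairs $M$ with the tensor product of the three-term relations on $I$ and $J$. So the equations $g_{IJ}=0$ say that $M$ is orthogonal to $N_A\otimes N_B$, or equivalently that
\[
M_{ij}=[\alpha_i,\beta'_j]+[\alpha'_i,\beta_j]\qquad\text{for some }\alpha'_i,\beta'_j\in K^2.
\]
Thus $Z$ is an open subset of a vector bundle, and it is irreducible of dimension $(2|A|-3)+(2|B|-3)+(2n-4)=4n-10$.

We claim that $\val(Z)=\Sigma$. Given a point of $\Sigma$, lift its diagonal blocks to rank two by \cite{SS}. If one side has three elements, the $g_{IJ}$ become the circuits of a linear ideal in the entries of $M$, and circuits form a tropical basis \cite[Chapter~4]{MS}. If $|A|=|B|=4$, let $p_k$ be the columns of a $2\times4$ matrix with row space $N_A$, and define $q_l$ from $N_B$ in the same way. Up to signs and a common factor, the brackets $[q_j,q_l]$ are the entries of the $B$-block on the complementary pairs, and similarly for $A$. The $g_{IJ}$ are then proportional to the forms in Lemma~\ref{lem:types}, and that lemma proves the claim.

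We now pass from $Z$ to $T_{n,6}$. Each $g_{IJ}$ arises from a $6\times6$ Pfaffian by discarding the terms of higher degree in $M$. So does $x_{bb'}\Pf(I)$, up to sign, for a four-set $I\subseteq A$ and an edge $bb'$ of $G$ in $B$, and likewise with $A,B$ exchanged. Let $\Omega$ be the open set of weights at which every discarded term is heavier than some retained term of the same Pfaffian. Then $T_{n,6}\cap\Omega\subseteq\Sigma$.

We have $W\in\Omega$. Indeed, every four-set in $A$ or $B$ has a perfect matching in $G$. Also, each triple $I$ in $A$ or $B$ has at least two elements $i$ with $I\setminus\{i\}\in G$. Hence each term of $\det M_{IJ}$ has a factor $x_{ij}$ whose coefficient in $g_{IJ}$ has weight zero. Since $W\in P_{n,6}$, it follows that $W\in\Sigma$.

As $T_{n,6}$ is closed, it suffices to lift the points $W'\in\Omega$ in the relative interior of a maximal cone $\sigma$ of $\Sigma$. By the claim, $\dim\sigma=4n-10$. For $s\geq0$, obtain $W'_s$ by adding $s$ to all weights between $A$ and $B$. Then $W'_s\in\Omega$. It is also in the relative interior of $\sigma$, because the elements of $\mathcal F$ are homogeneous in $M$. Near $W'_s$ we have $T_{n,6}\subseteq\sigma$, so by balancing the closed set $\{s\geq0:W'_s\in T_{n,6}\}$ is open in $[0,\infty)$.

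This set contains all large $s$. To see this, take a point of $Z$ with valuation $W'$, and use the vectors $(\alpha_i,t^s\alpha'_i)$ and $(t^s\beta'_j,\beta_j)$ in the orthogonal sum $K^2\oplus K^2$. Hence the set contains $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bip}]
If $a,a'\in A$ have a common neighbor $b\in B$, they are twins: apply Lemma~\ref{lem:rules}(a) to $b$ and a $G$-neighbor of $b$. Together with the hypothesis, this shows that the edges of $H$ between $A$ and $B$ form disjoint stars. A vertex on at least two of these edges is a \emph{center}, and two leaves of its star are \emph{siblings}. A star has at most three leaves. A side has at most two centers, and if it has two then the other side has none.

Call $\{b_1,b_2\}\subseteq B$ \emph{admissible} if it contains all centers in $B$ and is not a pair of siblings. For such a pair, let $g_A$ be the initial form of
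\[
\Pf(A\cup\{b_1,b_2\})=\sum\pm x_{ii'}\Delta_{kk'}\pm x_{b_1b_2}\Pf(A).
\]
Here $A=\{i,i',k,k'\}$, and $\Delta_{kk'}$ is the minor with rows $k,k'$ and columns $b_1,b_2$. If $k,k'$ are not siblings, then the weight zero part $\Delta^0_{kk'}$ of this minor is nonzero. Hence $g_A$ is a signed sum of some of the following expressions:
\begin{enumerate}
\item[(i)] $x_{ii'}\Delta^0_{kk'}$, where $k,k'$ are not siblings;
\item[(ii)] $x_{ii'}x_{kb}x_{k'b'}$, where $k,k'$ are siblings with center $b$, and $\{b,b'\}=\{b_1,b_2\}$;
\item[(iii)] $x_{b_1b_2}x_{ii'}x_{kk'}$.
\end{enumerate}
The first two have weights $w_{ii'}$ and $w_{ii'}+w_{kb}$. The third is heavier than an expression (i) unless both $i,i'$ and $k,k'$ are siblings. In that case $B$ has two centers and only one admissible pair. So the list of expressions that occur does not depend on the admissible pair.

Call $A$ \emph{degenerate} if only one expression occurs. Since $g_A$ is not a monomial, that expression is of kind (i), and $\Delta^0_{kk'}$ has two terms for every admissible pair. Then $k,k'$ have no neighbors in $B$, because any such neighbor would belong to some admissible pair. We call $k,k'$ the \emph{degenerate pair}. All of this applies with $A$ and $B$ exchanged.

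Choose nonzero $\alpha_i,\beta_j\in\C^2$ for $i\in A$, $j\in B$, such that two of them are proportional exactly when their indices lie in one star or form a degenerate pair. The rank two matrix $\bar M=([\alpha_i,\beta_j])$ vanishes exactly on $H$. There are admissible pairs with $[\alpha_{a_1},\alpha_{a_2}]\neq0$ and $[\beta_{b_1},\beta_{b_2}]\neq0$, since the vectors on a side are not all proportional and that of a center is proportional to no other on its side. Put $S=\{a_1,a_2,b_1,b_2\}$.

Consider the six Pfaffians $\Pf(S\cup\{u,v\})$. We will find a common zero of their initial forms in the complex torus, with independent differentials. Give the variables of $G$ the values in $\bar M$. The four $3\times3$ minors containing $S$ cut out the rank two matrices smoothly at $\bar M$. The entries indexed by $H$ are independent on the tangent space, since turning the vector of a leaf changes exactly one of them. So these four minors still have independent differentials after the variables of $H$ are set to zero. The resulting polynomials are, up to sign, four of our initial forms. The other two are $g_A$ and $g_B$.

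By symmetry assume that $B$ has at most one center, so that (iii) does not occur in $g_A$. If $A$ is not degenerate, then $g_A$ has become a combination of at least two distinct squarefree monomials in the variables of $H$, with nonzero coefficients. Write it as $xg_1+g_0$ with $g_0,g_1\neq0$ not involving the variable $x$. We get a zero in the torus with $\partial g_A/\partial x\neq0$. If $A$ is degenerate, then $g_A$ already vanishes. Its derivative is nonzero when we turn $\alpha_k$, and this keeps the four minors zero.

Fix these values, and a nonzero value of $x_{a_1a_2}$ if it has none yet. Now treat $g_B$ in the same way. Its other variables from $H$ are pairs inside $B$ and edges at centers in $A$, and these do not occur in $g_A$. If $B$ is degenerate, we turn a vector $\beta_l$ of the degenerate pair with $l\notin\{b_1,b_2\}$. In both cases we find a direction that changes $g_B$ to first order and none of the other five forms. So the six differentials are independent. Any remaining variables get the value $1$.

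Substitute $x_e=t^{w_e}y_e$ and apply Hensel's lemma. We obtain a lift of $W$ on which the six Pfaffians vanish and $\Pf(S)\neq0$. The Schur complement of its $S$-block is zero, so it has rank four.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noK33}]
Call an edge of $H$ a \emph{twin edge} if it lies in at least two triangles, and \emph{heavy} if it lies in three. As $H$ has no $K_4$, the ends of a twin edge are twins by Lemma~\ref{lem:rules}(a). For the same reason, distinct twin edges are disjoint and are joined by no edge of $H$. Delete one end $a'$ of each twin edge $aa'$. The remaining graph $H_0$ contains no $K_4^-$. It contains no $K_{3,3}^-$ either, since Lemma~\ref{lem:rules}(b) would give a twin edge in it.

Realize $H_0$ by Lemma~\ref{lem:thin} and put $v_{a'}=v_a$. This realizes $H$. Form $F$ from $H$ by removing, for each heavy edge $aa'$, one other edge at $a'$. In $F$, each deleted vertex $a'$ has three neighbors $a,c,d$. Their vectors are linearly independent, because $v_a$ is orthogonal to $v_c,v_d$ and $\omega(v_c,v_d)\neq0$. By \eqref{eq:stress}, $F$ is independent.

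Let $aa'$ be heavy, with set of common neighbors $R$. Then $R$ is a triangle of $G$. Each of the three other vertices $u$ is a $G$-neighbor of $a$ and $a'$. It also has a $G$-neighbor in $R$, as $H$ has no $K_{3,3}$. Writing $R=\{r,r',r''\}$, the Pfaffian on $R\cup\{a,a',u\}$ is
\begin{equation}\label{eq:heavy}
\pm x_{aa'}\Pf(R\cup\{u\})+\sum_r\pm(x_{ar}x_{a'u}-x_{a'r}x_{au})x_{r'r''}+\sum\pm x_{ar}x_{a'r'}x_{ur''}.
\end{equation}
Let $\mu$ be the least of the six weights $w_{ar},w_{a'r}$. The terms in the last sum are heavier than $\mu$.

\emph{Case 1.} Some heavy edge has $w_{aa'}<\mu$. By \eqref{eq:heavy}, each $u$ has at least two $G$-neighbors in $R$. Thus every vertex other than $a,a'$ has at most one neighbor in $R$. There is no second heavy edge, since two of its common neighbors would lie in $R$.

Add $a'$ to $H_0$, joined only to $R$. The new graph is thin. Indeed, $a'$ lies in no triangle, and a $K_{3,3}^-$ through $a'$ would give two further vertices with two neighbors in $R$. Realize this graph and restore the other deleted vertices as above. We get a realization of $H\setminus\{aa'\}$ with independent edge set. Lift it so that $\omega(\tilde v_i,\tilde v_j)=t^{w_{ij}}$ on the edges not containing $a'$, and
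\[
\omega(\tilde v_{a'},\tilde v_r)=t^{-w_{aa'}}\bigl(t^{w_{a'r}}-\omega(\tilde v_a,\tilde v_r)\bigr)\in\mm\qquad(r\in R).
\]
Replacing $\tilde v_{a'}$ by $\tilde v_a+t^{w_{aa'}}\tilde v_{a'}$ gives a lift of $W$.

\emph{Case 2.} Every heavy edge, if there are any, has $w_{aa'}\geq\mu$. By \eqref{eq:heavy}, at least two of the seven edges $aa',ar,a'r$ have weight $\mu$. We name the ends so that one of them is an edge $a'r_0$, and take this as the edge omitted from $F$.

We may assume that the vectors of each $R$ are linearly independent. For suppose that they span a two-dimensional space $L$. No $v_u$ is orthogonal to $L$, so each $u$ has at most one neighbor in $R$. Hence some $r\in R$ has at most one neighbor in $H_0$ besides $a$. The space orthogonal to the neighbors of $r$ has dimension at least two and is not $L$. So we can move $v_r$ slightly off $L$, keeping all open conditions.

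Now the vectors of $R$ span $v_a^\perp$, which does not contain $v_u$. Thus $\Pf(R\cup\{u\})\neq0$ at the realization. Lift with $x_e=\gamma_et^{w_e}$ for $e\in F$, where the $\gamma_e\in\C$ are generic. The vanishing of \eqref{eq:heavy} gives a relation $\sum\lambda_ex_e=0$ over the seven edges, where the $\lambda_e$ are units whose residues do not depend on $\gamma$. Hence $\val x_{a'r_0}=\mu$, and $W$ lifts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K33}]
Since $H$ has no $K_4$, one side of the $K_{3,3}$ is a triangle of $G$. Choose a triangle $R$ of $G$ whose set $S$ of common neighbors is as large as possible. Then $|S|\in\{3,4\}$, as $G$ is connected. Neighbors inside $S$ are twins, so the edges of $H$ inside $S$ are disjoint.

Let $p\notin R\cup S$. It has at most one neighbor in $R$, by Lemma~\ref{lem:rules}(b) applied to $R$ and $\{p,s,s'\}$ for an edge $ss'$ of $G$ in $S$. It also has at most one neighbor in $S$. To see this, note that any two such neighbors $s,s'$ satisfy $ss'\in G$, since $H$ is sparse. Lemma~\ref{lem:rules}(b), applied to $\{r,r',p\}$ and $\{s,s',s''\}$, then shows that every $s''\in S$ is a neighbor of $p$. Hence $S$ contains a triangle of $G$ with four common neighbors. By maximality $|S|=4$, and $G$ is disconnected, a contradiction.

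By Proposition~\ref{prop:split}, the restriction of $W$ to $R\cup S$ lifts. For edges $rr'$ and $ss'$ of $G$, the Pfaffian on $\{r,r',s,s'\}$ is a unit. So these four vectors span a self-dual lattice, which contains the other vectors. We may therefore take all $\tilde v_i\in\OO^4$. The reductions $v_i$ are nonzero. Those from $R$ lie in a nondegenerate two-dimensional space $L$, and those from $S$ lie in $L^\perp$.

We add the one or two remaining vertices in turn. For each it suffices to find a vector in $\C^4$ with the correct orthogonalities, such that the vectors of its earlier neighbors are linearly independent. The linear equations prescribing its products with these neighbors can then be solved over $\OO$.

Put $v_p=p_1+p_2$ with nonzero $p_1\in L$ and $p_2\in L^\perp$. Take $p_1$ proportional to $v_r$ if $p$ has a neighbor $r\in R$, and generic otherwise. Choose $p_2$ likewise; note that a neighbor of $p$ in $S$ has no twin in $S$. This handles the first vertex. For a second vertex $q$ use the same recipe, so that
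\[
\omega(v_p,v_q)=\omega(p_1,q_1)+\omega(p_2,q_2).
\]
If $p,q$ have no common neighbor, both summands are nonzero. Rescaling $q_1$ makes the sum zero or nonzero as required, and the neighbors of $q$ have independent vectors.

Suppose that $p,q$ have a common neighbor $z$ in one of the sets $R,S$. They have no common neighbor $z'$ in the other set, since $z,z'$ are not twins. If $pq\in G$, exactly one summand is nonzero and we are done. If $pq\in H$, neither $p$ nor $q$ has any neighbor in the other set. Otherwise that vertex would be a twin of $z$, although it has $G$-neighbors in both sets. So we may take $v_q=v_p$, and the neighbors $z,p$ of $q$ have independent vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
We may apply $\mathrm{GL}_2(K)$ to either family, and rescale vectors while adjusting $m$. We first make the $q_l$ generic. One of their cross-ratios $\mu$ has $\val\mu\geq0$ and $\val(1-\mu)=0$. Its leading coefficient can be varied without changing the valuations of the brackets. Each of the six cross-ratios then either has a varying leading coefficient or is $\equiv1$. So we may assume, for all cross-ratios $\lambda$ of the $p_k$ and $\mu$ of the $q_l$, that
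\begin{equation}\label{eq:generic}
\lambda/\mu\equiv1\quad\Longrightarrow\quad\lambda\equiv\mu\equiv1.
\end{equation}

Let $E_{kl}=t^{m_{kl}}p_k\otimes q_l$, let $\Lambda\cong\OO^4$ be the module they generate, and let $\bar E_{kl}$ be their images in $\Lambda/\mm\Lambda$. The type of a linear form on $K^2\otimes K^2$ is the set of positions $kl$ where its value on $E_{kl}$ has least valuation. By hypothesis, each form $f_{ij}(p\otimes q)=[p_i,p][q_j,q]$ has a type of size at least two.

Suppose that every $\bar E_{kl}$ lies in the span of the other fifteen. Then they satisfy a relation with all coefficients nonzero. Correcting the coefficients on a basis of $\Lambda$ by elements of $\mm$ lifts this relation, and we are done.

Otherwise some $\bar E_e$ is outside the span of the others. Choose three positions giving a basis of that span. The linear form vanishing on the three corresponding $E_{kl}$ has type $\{e\}$. If two of these positions shared a row or column, this form would be a multiple of some $f_{ij}$, which is impossible. So we may label them $11,22,33$ and normalize
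\[
p_k=q_k=z_k\quad(k\leq3),\qquad z_1+z_2+z_3=0,\qquad[z_1,z_2]=1.
\]

Let $(i,j,k)$ be a cyclic shift of $(1,2,3)$. The forms $f_{ij}$ and $f_{ji}$ vanish on $E_{ii},E_{jj}$ and agree on $E_{kk}$. Both types contain $kk$, for otherwise one of them would be $\{e\}$. After division by $t^{m_{kk}}$, the reductions of the two forms therefore agree at every position except possibly $e$. So there is a position $e_k\neq kk$ in both types, for which one of the following holds:
\begin{enumerate}
\item[(A)] $f_{ij}(E_{e_k})/f_{ji}(E_{e_k})\equiv1$;
\item[(B)] $e_k=e$, and both types equal $\{kk,e\}$.
\end{enumerate}
In case (B), $m$ is a witness for the two hyperplanes in the sense of \cite{CJR}. In either case the ratio is a unit and $e_k\in\{k4,4k,44\}$. With the cross-ratio $\varphi_k(z)=-[z_i,z]/[z_j,z]$, the ratios at these three positions are
\begin{equation}\label{eq:ratios}
1/\varphi_k(q_4),\qquad\varphi_k(p_4),\qquad\varphi_k(p_4)/\varphi_k(q_4).
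\end{equation}

Say that $z$ is \emph{near} $k$ if $z$ and $z_k$ have the same reduction in $\mathbb P^1(\C)$, with respect to the basis $z_1,z_2$. Then $z$ is near $k$, $i$, or $j$ exactly when $\varphi_k(z)\equiv1$, $\val\varphi_k(z)>0$, or $\val\varphi_k(z)<0$, respectively. If $p_4$ and $q_4$ were near two different indices, none of the ratios \eqref{eq:ratios} for the third index would be a unit. So after a cyclic shift, neither vector is near $2$ or $3$. By \eqref{eq:generic}, case (A) is then impossible for $k=2,3$. Thus (B) holds for both, and $e=44$.

It remains to lift this one configuration. Scale so that $p_4=z_1+\xi z_2$ and $q_4=z_1+\eta z_2$, where $\xi,\eta\in\OO$ and $\xi,\eta\not\equiv1$. The ratio $\varphi_3(p_4)/\varphi_3(q_4)=\xi/\eta$ is a unit. We may therefore replace $\eta$ by $\xi(1+\varepsilon)$ for any $\varepsilon\in\mm$. This changes no valuation of a bracket, and hence no type of an $f_{ij}$.

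Put $M_{kl}=\gamma_{kl}t^{m_{kl}}$ with generic $\gamma_{kl}\in\C$ at the thirteen positions other than $11,22,33$. We need the tensor $\sum M_{kl}\,p_k\otimes q_l$ to be annihilated by the four independent forms $f_{12},f_{23},f_{31}$ and $f=f_{12}-f_{21}$. Here $f(p\otimes q)=[p,q]$.

The equation $f=0$ does not involve $M_{11},M_{22},M_{33}$, and position $44$ contributes $M_{44}\xi\varepsilon$. Both $f_{12}$ and $f_{21}$ have type $\{33,44\}$. So after division by $M_{44}\xi$ the equation reads $\varepsilon+c_1\varepsilon+c_0=0$ with $c_0,c_1\in\mm$, and it has a solution $\varepsilon\in\mm$. The other three equations determine $M_{33},M_{11},M_{22}$, one each. The type of each of these forms contains the position being solved for and at least one of the thirteen others. Since $\gamma$ is generic, $\val M_{kk}=m_{kk}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
We regard vectors as points of $\mathbb P^3$. A line $L$ is either isotropic, with $L=L^\perp$, or disjoint from $L^\perp$. In the second case no two distinct points of $L$ are orthogonal. A point off $L^\perp$ is orthogonal to exactly one point of $L$.

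\emph{Step 1. A thin graph on at most eight vertices has a vertex of degree at most three.} Suppose that it contains $K_{2,3}$, with sides $\{x,y\}$ and $\{a,b,c\}$. There is no edge inside a side, and each other vertex has at most one neighbor among $a,b,c$. So either one of $a,b,c$ has degree two, or there are eight vertices and $a,b,c$ have degree three, with distinct third neighbors $p,q,r$.

Suppose instead that there is no $K_{2,3}$ and that all degrees are at least four. A vertex of degree $d$ starts at least $3d$ paths of length two. At most one ends at each neighbor, and at most two at each other vertex. So $3d\leq d+2(7-d)$, contradicting $d\geq4$.

\emph{Step 2. If the orthogonality graph $H'$ of at most eight distinct points contains no $K_4$ or $K_{3,3}$, then its edge set is independent.} By the facts about lines, a $K_4^-$ in $H'$ would complete to $K_4$, and a $K_{3,3}^-$ to $K_{3,3}$. So $H'$ is thin.

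Let $C$ be the support of a dependence. By \eqref{eq:stress}, the $C$-neighbors of each vertex of $C$ are linearly dependent, so there are at least three. By Step~1, some $z$ has exactly three, say $a,b,c$, and they lie on a line $L$. This line is not isotropic, as there is no $K_4$. At most two of our points lie on $L^\perp$, as there is no $K_{3,3}$. So each of $a,b,c$ has at least two $C$-neighbors off $L^\perp$. These six points are distinct from each other and from $a,b,c,z$. This requires ten points, a contradiction.

\emph{Step 3. The construction.} Let $H$ be thin. It suffices to find distinct points whose orthogonality graph $H'$ contains $H$ but no $K_4$ or $K_{3,3}$. By Step~2 and the implicit function theorem, a small perturbation then removes the extra edges.

Suppose first that $H$ contains $K_{2,3}$ and has minimum degree three, with notation as in Step~1. A generic skew-symmetric matrix on $x,y,p,q,r$ with zeros on $H$ has rank at most four, so it comes from five vectors. We claim that $\Pf(\{x,y,p,q\})\neq0$. This is clear if $pq\notin H$. If $pq\in H$, the edges of $H$ between $\{x,y\}$ and $\{p,q\}$ are disjoint, since two that met would give a $K_4^-$ through $a$ or $b$. So again some term is nonzero. The same holds for $p,r$ and $q,r$. Hence $p,q,r$ project orthogonally to three distinct points of the line $\{x,y\}^\perp$. Taking these as $a,b,c$ realizes $H$. No two points coincide, as that would give a $K_4^-$.

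In all other cases let $u$ have minimum degree $d\leq3$. Realize $H-u$ by induction, and take for $u$ a generic point orthogonal to its neighbors. This is a new point. That is clear for $d\leq2$, and for $d=3$ a coincidence would give a $K_4^-$ or $K_{2,3}$ in $H$. Suppose that $H'$ contains $K_4$ or $K_{3,3}$, and let $a,b,c$ be the neighbors of $u$ in it.

If $d\leq2$, then $a,b,c$ lie in the span of the $H$-neighbors of $u$. So $u$ has two $H$-neighbors $i,j$, spanning the line through $a,b,c$. In the case of $K_4$ this line is isotropic. Then $i,j\in\{a,b,c\}$, and $H$ contains $K_4^-$. In the case of $K_{3,3}$ the line is not isotropic, and the other two vertices on the side of $u$ are adjacent to $i,j,a,b,c$. Then $H$ contains $K_{3,3}^-$. Both are impossible.

If $d=3$, then $H$ has no $K_{2,3}$. So $u,a,b,c$ form a $K_4$ in $H'$ and lie on an isotropic line. Since $H-u$ has no $K_4$, each other vertex is off this line and has at most one neighbor among $u,a,b,c$. Also, $u$ has at most one $H$-neighbor among $a,b,c$. The $H$-degrees of these four vertices therefore sum to at most $8+4=12$, and equality must hold. Thus $u$ is adjacent to one of them, say $c$, and there are four other vertices, each with exactly one $H$-neighbor among $u,a,b,c$. These four induce a $4$-cycle, since they have degree at least three and $H$ is thin.

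In this graph $a$ has degree three, and none of its neighbors lies in a triangle avoiding $a$. We repeat the construction with $a$ in place of $u$. A failure would require such a neighbor, as we have just shown, so this time it succeeds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJR} M.~Chan, A.~Jensen, and E.~Rubei. The $4\times4$ minors of a $5\times n$ matrix are a tropical basis. \emph{Linear Algebra Appl.}, 435, 2011. arXiv:0912.5264.

\bibitem{CS} L.~Crespo Ruiz and F.~Santos. Multitriangulations and tropical Pfaffians. arXiv:2203.04633.

\bibitem{DSS} M.~Develin, F.~Santos, and B.~Sturmfels. On the rank of a tropical matrix. In \emph{Combinatorial and Computational Geometry}, MSRI Publications 52, 2005.

\bibitem{Kalai} G.~Kalai. Hyperconnectivity of graphs. \emph{Graphs Combin.}, 1:65--79, 1985.

\bibitem{Long} C.~Long. Initial ideals of Pfaffian ideals. \emph{J. Commut. Algebra}, 12:91--105, 2020.

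\bibitem{MS} D.~Maclagan and B.~Sturmfels. \emph{Introduction to Tropical Geometry}. Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\bibitem{PS} L.~Pachter and B.~Sturmfels, editors. \emph{Algebraic Statistics for Computational Biology}. Cambridge University Press, 2005.

\bibitem{Shitov} Y.~Shitov. When do the $r$-by-$r$ minors of a matrix form a tropical basis? \emph{J. Combin. Theory Ser. A}, 120, 2013. arXiv:1109.2240.

\bibitem{SS} D.~Speyer and B.~Sturmfels. The tropical Grassmannian. \emph{Adv. Geom.}, 4:389--411, 2004.

\bibitem{Z1} D.~Zwick. Symmetric Kapranov and symmetric tropical ranks. arXiv:2112.14945.

\bibitem{Z2} D.~Zwick. Dimension computations for tropical determinantal varieties and prevarieties. arXiv:2201.01982.

\end{thebibliography}
\end{document}
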